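# Laplace transform of the inverse-beta polymer via a Yang–Baxter field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse-beta polymer was introduced in 2015 by Thiery and Le Doussal, who conjectured exact formulas for the Laplace transform of its partition function. We prove their multiple integral formula, their Fredholm determinant formula (with a closed contour), and the zero temperature versions of both. We allow parameters attached to rows, columns and antidiagonals, and we also compute joint Laplace transforms at any number of points along a family of down-right paths.

The proof realizes the polymer as a plane section of a three-dimensional Yang–Baxter field, whose local randomness is the beta branching weight of the spin Whittaker functions. Other sections of the same field are described by Whittaker measures with a two-sided specialization.

## 1. Introduction

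### 1.1. Overview

Four directed polymers on the square lattice are known to be integrable at positive temperature.

- The *log-gamma polymer* [Sep]. Its Laplace transform was computed through Whittaker functions in [COSZ], [OSZ], and written as a Fredholm determinant in [BCR].
- The *strict-weak polymer*, solved in [CSS], [OO].
- The *beta polymer*, solved in [BC]. Mucciconi and Petrov [MP] identified it as a marginal of the spin Whittaker process.
- The *inverse-beta polymer* [TLD]. It contains the first two models as limits.

The last model has only finitely many finite moments, and these do not determine its distribution. Thiery and Le Doussal computed the moments by the Bethe ansatz. Using a formal continuation and an analogy with the log-gamma case, they conjectured formulas for the Laplace transform [TLD, (3), (4)] and for its zero temperature limit [TLD, (7), (8)]. Stationary versions of the model were later constructed in [Thi16], and their fluctuation exponents were proved in [CN]. To our knowledge, the conjectured formulas have remained unproved. This paper proves and extends them.

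### 1.2. The polymer and its Laplace transform

Fix real parameters $a_i,b_j,c_k$ such that
$$a_i+b_j>0,\qquad c_k-a_i>0\qquad\text{for all } i,j,k\ge1. \tag{1.1}$$
Take independent random variables $G\sim\mathrm{Gamma}(a_1+b_1)$ and
$$B_{ij}\sim\mathrm{Beta}(a_i+b_j,\ c_{i+j-2}-a_i),\qquad i,j\ge1,\quad (i,j)\neq(1,1).$$
The *inverse-beta partition function* is defined by $Z(0,j)=Z(i,0)=0$ and
$$Z(1,1)=\frac1G,\qquad Z(i,j)=\Big(\frac1{B_{ij}}-1\Big)Z(i,j-1)+\frac1{B_{ij}}\,Z(i-1,j). \tag{1.2}$$
The model of [TLD] is the case $a_i=0$, $b_j=\gamma$, $c_k=\beta$. Their formulas include the weight $1/G$ at the origin (see also [Thi17]).

Set
$$\Phi(z)=\prod_{j=1}^{m}\Gamma(b_j+z)\prod_{k=1}^{n+m-2}\Gamma(c_k-z),\qquad s_n(\lambda)=\frac1{(2\pi\mathrm i)^n\,n!}\prod_{i\ne l}\frac1{\Gamma(\lambda_i-\lambda_l)} .$$
We show (Corollary 4.3) that for all $n,m\ge1$, $\operatorname{Re}u>0$ and $\max a<\eta<\min c$,
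$$\mathbb E\,e^{-uZ(n,m)}=\int_{(\eta+\mathrm i\mathbb R)^n}s_n(\lambda)\prod_{i,l=1}^n\Gamma(\lambda_l-a_i)\prod_{l=1}^n u^{a_l-\lambda_l}\frac{\Phi(\lambda_l)}{\Phi(a_l)}\;d\lambda . \tag{1.3}$$
In the homogeneous case this is the conjecture [TLD, (4)], with $I=m$, $J=n$ and $w_l=\eta-\lambda_l$. Their restriction $J\le I$ is not needed. Their condition on the contour has to be supplemented by $\eta<\beta$, since the integrand has a pole at $\lambda_l=\beta$.

We obtain the following further results.

- (Theorem 4.2) Formula (1.3) extends to joint Laplace transforms at any number of points $(n_r,m_r)$ with $n_r$ nonincreasing and $n_r+m_r$ nondecreasing. This determines the joint law along a row, and along an antidiagonal, that is, at a fixed time. For the log-gamma polymer, a two-point formula is due to [NZ].
- (Theorem 4.5) The right-hand side of (1.3) is a Fredholm determinant.
- (Section 5) Both one-point formulas have zero temperature limits, as predicted in [TLD]. When all $a_i$ vanish and $m\ge 2$, the limiting passage time has the law of the top eigenvalue of a difference of two Wishart matrices.

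### 1.3. A three-dimensional Yang–Baxter field

Our approach resembles that of [MP]. There, a Yang–Baxter equation and its version at a corner are turned into local moves, following the bijectivization method of [BP]. The moves build a random field, and beta-type polymers arise as its marginals.

Our moves act directly on continuous variables. The local move cuts an interval at a beta distributed point, whose law matches the branching weight of the spin Whittaker functions (Remark 2.5).

The resulting field is indexed by triples $(i,j,k)$. Its sections $k=\mathrm{const}$ are log-gamma polymers, and its sections $j=\mathrm{const}$ are strict-weak polymers. The main step (Theorem 2.6) is that the section $k=i+j-2$ is the inverse-beta polymer. Hence $Z(n,m)$ is an entry of a product of $m$ log-gamma and $n+m-2$ strict-weak transfer matrices, and we show that this product is governed by a Whittaker measure.

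Several ingredients have precedents. Refactorization of bidiagonal matrices underlies geometric RSK [NY], and its compatibility with gamma variables appears in [Chh]. The closest construction is that of Duits and Van Peski [DVP]. They use the same beta-gamma identity to shuffle Aztec diamonds with gamma weights, and match dimer statistics with path locations in hybrid polymers; the inverse-beta polymer also appears there. Diagonal parameters were found for the beta polymer by Korotkikh [Kor]. Our use of the Plancherel theorem follows [COSZ], and the passage to a determinant follows [BCR].

### 1.4. Outline

Section 2 constructs the field and locates the polymer in it. Section 3 treats products of transfer matrices. Section 4 computes the Laplace transforms, and Section 5 takes the zero temperature limit. Section 6 lists questions left open. Two estimates on gamma functions are placed in Appendix A.

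### 1.5. Notation

We write $\mathbb R_+=(0,\infty)$. For $y\in\mathbb R_+^n$ we put $|y|=y_1\cdots y_n$ and $\frac{dy}y=\prod_i\frac{dy_i}{y_i}$. Gamma variables have unit scale, and $\mathrm{Exp}(\alpha)$ has rate $\alpha$. The symbols $\max a$, $\min c$, and so on refer to the finitely many parameters present in a given formula. Vertical contours are oriented upwards.

## 2. The Yang–Baxter field

In this section we build the field from two elementary moves and identify its sections.

### 2.1. Local moves

Consider the two mutually inverse maps
$$\textit{merge: }(g,h)\mapsto(B,d)=\Big(\frac g{g+h},\,g+h\Big),\qquad \textit{split: }(B,d)\mapsto\big(Bd,\,(1-B)d\big).$$
By the classical beta-gamma identity, they exchange the product laws
$$\mathrm{Gamma}(\alpha)\otimes\mathrm{Gamma}(\alpha')\ \longleftrightarrow\ \mathrm{Beta}(\alpha,\alpha')\otimes\mathrm{Gamma}(\alpha+\alpha'). \tag{2.1}$$

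Let $N$ be the $n\times n$ matrix with $N_{i+1,i}=1$ and all other entries zero. Let $D_g$ be the diagonal matrix with diagonal $g\in\mathbb R_+^n$. The log-gamma and strict-weak transfer matrices are, respectively,
$$A(g)=(D_g-N)^{-1},\qquad C(h)=D_h+N .$$
A random *$A$-factor with parameter $b$* is $A(g)$ with independent $g_i\sim\mathrm{Gamma}(a_i+b)$. A random *$C$-factor with parameter $c$* is $C(h)$ with independent $h_i\sim\mathrm{Gamma}(c-a_i)$.

**Proposition 2.1** (Exchange relation). *Let $g,h\in\mathbb R_+^n$ and $d_0>0$. For $1\le i\le n$, merge $(g_i,h_i)$ into $(B_i,d_i)$, and split $(B_i,d_{i-1})$ into $(\tilde g_i,\tilde h_i)$. Then*
$$C(h)A(g)=A(\tilde g)\,C(\tilde h).$$

*Proof.* The claim is equivalent to $(D_{\tilde g}-N)(D_h+N)=(D_{\tilde h}+N)(D_g-N)$. On the diagonal this reads $\tilde g_ih_i=\tilde h_ig_i$, which holds because both pairs have the same ratio $B_i$. On the subdiagonal it reads $\tilde g_i+\tilde h_i=g_{i-1}+h_{i-1}$ for $i\ge2$, and both sides equal $d_{i-1}$. The terms $-N^2$ agree. ∎

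The variable $d$ plays the role of the cross that is dragged through the two rows. The move at $i=1$ is the corner move. The sum $\tilde g_1+\tilde h_1$ is unconstrained there, and it will be supplied by fresh randomness.

### 2.2. Construction of the field

Fix $n,m\ge1$ and put $K=n+m-2$.

**Definition 2.2.** The field consists of variables with the following *nominal laws*:
$$g_i^{j,k}\sim\mathrm{Gamma}(a_i+b_j),\qquad h_i^{j,k}\sim\mathrm{Gamma}(c_k-a_i),$$
$$d_i^{j,k}\sim\mathrm{Gamma}(b_j+c_k),\qquad B_i^{j,k}\sim\mathrm{Beta}(a_i+b_j,\,c_k-a_i).$$
For $1\le i\le n$, $1\le j\le m$, $1\le k\le K$, the *inputs* $g_i^{j,0}$, $h_i^{m,k}$, $d_0^{j,k}$ are sampled independently from their nominal laws. The remaining variables are produced by the moves
$$\mathsf M(i,j,k):\ \text{merge }(g_i^{j,k-1},h_i^{j,k})\text{ into }(B_i^{j,k},d_i^{j,k}),$$
$$\mathsf S(i,j,k):\ \text{split }(B_i^{j,k},d_{i-1}^{j,k})\text{ into }(g_i^{j,k},h_i^{j-1,k}).$$

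Every variable is consumed by at most one move. Apart from inputs, the arguments of the moves are produced as follows:
$$\begin{aligned}\mathsf M(i,j,k)&\ \text{ depends on }\ \mathsf S(i,j,k-1)\text{ and }\mathsf S(i,j+1,k),\\ \mathsf S(i,j,k)&\ \text{ depends on }\ \mathsf M(i,j,k)\text{ and }\mathsf M(i-1,j,k).\end{aligned} \tag{2.2}$$
So the moves can be performed in increasing order of $k-j$, with merges preceding splits for each value of $k-j$.

Call a set $\mathcal D$ of moves *closed* if, together with each move, it contains the moves on which that move depends. The *cut* of $\mathcal D$ consists of the inputs and the variables produced by $\mathcal D$, with the variables consumed by $\mathcal D$ removed.

**Lemma 2.3.** *The variables in the cut of a closed set are independent and have their nominal laws.*

*Proof.* Perform the moves of $\mathcal D$ one at a time in the order above. Initially the variables present are the inputs, for which the claim holds. When a move is reached, both of its arguments are present: they exist because $\mathcal D$ is closed, and no other move consumes them. By (2.1), replacing them by the two outputs preserves the claim. ∎

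Attach the matrix $A(g^{j,k})$ to the edge $(j-1,k)\to(j,k)$, and the matrix $C(h^{j,k})$ to the edge $(j,k-1)\to(j,k)$. By Proposition 2.1, the two routes around each unit square give the same product. Hence there are matrices $M^{j,k}$, for $0\le j\le m$ and $0\le k\le K$, such that
$$M^{0,0}=I,\qquad M^{j,k}=A(g^{j,k})\,M^{j-1,k},\qquad M^{j,k}=C(h^{j,k})\,M^{j,k-1}. \tag{2.3}$$

**Proposition 2.4.** *Along any up-right path from $(0,0)$ to $(m,K)$, the edge matrices are independent $A$-factors with parameters $b_j$ and $C$-factors with parameters $c_k$.*

*Proof.* Take all moves for which the square $[j-1,j]\times[k-1,k]$ lies below the path. This set is closed by (2.2). The moves in a square consume its bottom and right edges, and produce its top and left edges. So the variables on the path belong to the cut, and Lemma 2.3 applies. ∎

**Remark 2.5.** View $d=z-u$ as the length of an interval $[u,z]\subset[1,\infty)$. A split cuts it at $v=u+Bd$. With $2S=b_j+c_k$ and $S+X=a_i+b_j$, the law of $v$ is
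$$\frac{(v-u)^{S+X-1}(z-v)^{S-X-1}}{\mathrm B(S+X,S-X)\,(z-u)^{2S-1}}\,dv=\Big(\frac vz\Big)^{S+X}\mathcal A_{S,X}(u,v,z)\,\frac{dv}v ,$$
where $\mathcal A_{S,X}$ is the spin Whittaker branching weight of [MP]. A merge glues adjacent pieces of two neighboring intervals. Thus the variables $d_i^{j,k}$ with $k-i-j$ fixed are the gaps of an interlacing array with spin Whittaker branching weights. We next look at one of the planes $k-i-j=\mathrm{const}$.

### 2.3. The inverse-beta section

**Theorem 2.6.** *The array $\big((M^{j,\,i+j-2})_{i1}\big)_{i\le n,\,j\le m}$ has the same law as $(Z(i,j))_{i\le n,\,j\le m}$.*

*Proof.* Denote the entries of the array by $Z'(i,j)$. We first check the recursion (1.2). We have $Z'(1,1)=1/g_1^{1,0}$.

Let $(i,j)\ne(1,1)$ and $k=i+j-2\ge1$. Let $Y$ be the first column of $M^{j,k-1}$, with $Y_0=0$. Abbreviate $g=g_i^{j,k-1}$ and $h=h_i^{j,k}$. By (2.3),
$$(M^{j,k})_{i1}=hY_i+Y_{i-1},\qquad (M^{j-1,k-1})_{i1}=gY_i-Y_{i-1}.$$
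Eliminating $Y_i$ gives
$$Z'(i,j)=\frac hg\,(M^{j-1,k-1})_{i1}+\Big(1+\frac hg\Big)Y_{i-1}.$$
Here $1+h/g=1/B_i^{j,k}$ and $Y_{i-1}=Z'(i-1,j)$. If $j\ge2$, then $(M^{j-1,k-1})_{i1}=Z'(i,j-1)$. If $j=1$, this entry vanishes, because $M^{0,i-2}$ is a product of only $i-2$ bidiagonal matrices. So $Z'$ satisfies (1.2) with
$$G=g_1^{1,0},\qquad B_{ij}=B_i^{j,\,i+j-2}.$$

It remains to show that these variables are independent with the required laws. Define the *level* of a move with indices $(i,j,k)$ to be $k-i-j$. Let $\mathcal D$ consist of all merges of level at most $-2$ and all splits of level at most $-3$.

By (2.2), a merge of level $\ell$ depends on splits of level $\ell-1$. A split of level $\ell$ depends on merges of levels $\ell$ and $\ell+1$. Hence $\mathcal D$ is closed.

Each $B_i^{j,i+j-2}$ is produced by a merge of level $-2$ and consumed by a split of level $-2$, so it lies in the cut. The input $g_1^{1,0}$ can only be consumed by $\mathsf M(1,1,1)$, which has level $-1$, so it lies in the cut as well. Lemma 2.3 completes the proof. ∎

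## 3. Whittaker measures with a two-sided specialization

Here we describe the law of a product of $A$-factors and $C$-factors. Products of $A$-factors alone are covered by geometric RSK. We handle the $C$-factors by an automorphism that exchanges the two types.

### 3.1. Patterns and Whittaker functions

Let $M$ be a lower triangular $n\times n$ matrix. For $1\le l\le k\le n$, let $\tau_{k,l}$ be its minor on rows $k-l+1,\dots,k$ and columns $1,\dots,l$. Put $\tau_{k,0}=1$. When all these minors are positive, the *pattern* of $M$ is the array
$$z_{k,l}=\tau_{k,l}/\tau_{k,l-1},$$
with rows $z_k\in\mathbb R_+^k$. Its *shape* is $y=z_n$.

The entry $M_{kl}$ enters $\tau_{k,l}$ with coefficient $\tau_{k-1,l-1}$. So the entries can be recovered one by one from the pattern, and we identify such matrices with positive triangular arrays. The first $k$ rows of the pattern form the pattern of the top-left $k\times k$ block. Moreover, with $|z_0|=1$,
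$$y_1=M_{n1},\qquad |z_k|/|z_{k-1}|=M_{kk}.$$

For $\lambda\in\mathbb C^n$ set
$$W_\lambda(z)=\prod_{k=1}^n\Big(\frac{|z_k|}{|z_{k-1}|}\Big)^{-\lambda_k}\exp\Big\{-\sum_{1\le l\le k<n}\Big(\frac{z_{k,l}}{z_{k+1,l}}+\frac{z_{k+1,l+1}}{z_{k,l}}\Big)\Big\}.$$
The Whittaker function $\Psi_\lambda(y)$ is the integral of $W_\lambda$ over $z_1,\dots,z_{n-1}$ against $\prod_{k<n}dz_k/z_k$, with $z_n=y$.

Put $z^*_{k,l}=1/z_{k,k+1-l}$, so that $y^*_l=1/y_{n+1-l}$, and write $\Theta^*(y)=\Theta(y^*)$. A scalar $\eta$ in a subscript stands for $(\eta,\dots,\eta)$. Directly from the definitions,
$$W_\lambda(z^*)=W_{-\lambda}(z),\qquad \Psi^*_\lambda=\Psi_{-\lambda},\qquad \Psi_{\lambda+\eta}=|y|^{-\eta}\Psi_\lambda,\qquad |\Psi_\lambda|\le\Psi_{\operatorname{Re}\lambda}.$$
We write $\widehat f(\lambda)=\int f\,\Psi_\lambda\,\frac{dy}y$. The Baxter operator is $(Q_b\Theta)(y')=\int Q_b(y',y)\Theta(y)\frac{dy}y$, where
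$$Q_b(y',y)=\Big(\frac{|y|}{|y'|}\Big)^{b}\exp\Big\{-\sum_{i=1}^n\frac{y_i}{y'_i}-\sum_{i=1}^{n-1}\frac{y'_{i+1}}{y_i}\Big\}.$$

We use three published results. Densities are taken with respect to the products of the measures $dz_{k,l}/z_{k,l}$.

**(W1) Geometric RSK** ([COSZ]; [OSZ, Corollary 3.3]). Let $A_1,\dots,A_{n+1}$ be independent $A$-factors with parameters $b_1,\dots,b_{n+1}$. The pattern of $M=A_n\cdots A_1$ has density $\Theta_0(y)W_a(z)$, where
$$\Theta_0(y)=\frac{e^{-1/y_n}\,\Psi_{b_1,\dots,b_n}(y)}{\prod_{i,j=1}^n\Gamma(a_i+b_j)} .$$
The shape $y$ of $M$ and the pattern $z'$ of $A_{n+1}M$ have joint density
$$\frac{\Theta_0(y)\,Q_{b_{n+1}}(z'_n,y)\,W_a(z')}{\prod_{i=1}^n\Gamma(a_i+b_{n+1})}.$$
These papers define $\tau_{k,l}$ through nonintersecting paths with vertex weights $1/g_i$. This agrees with our minors by the Lindström–Gessel–Viennot lemma.

**(W2) Stade's identity** ([Sta]; [OSZ, Corollary 3.5], after the substitution $y\mapsto y^*$). If $u>0$ and $\operatorname{Re}(\mu_i+\nu_l)<0$ for all $i,l$, then
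$$\int e^{-uy_1}\Psi_\mu\Psi_\nu\,\frac{dy}y=u^{\sum_l(\mu_l+\nu_l)}\prod_{i,l}\Gamma(-\mu_i-\nu_l).$$

**(W3) Plancherel theorem** (see [OSZ, Section 2]). Let $f_1,f_2\in L^2(\mathbb R_+^n,dy/y)$ be such that $f_1\Psi_0$ and $f_2\Psi_0$ are integrable. Then
$$\int f_1f_2\,\frac{dy}y=\int_{(\mathrm i\mathbb R)^n}\widehat f_1(-\nu)\,\widehat f_2(\nu)\,s_n(\nu)\,d\nu .$$

### 3.2. Gibbs measures on matrices

**Definition 3.1.** A finite measure $\mathsf P$ on lower triangular matrices is *$a$-Gibbs with boundary function $\Theta$* if it has density $\Theta(z_n)W_a(z)$ on patterns.

Since $W_\lambda=W_a\prod_iM_{ii}^{a_i-\lambda_i}$, such a measure satisfies
$$\int F(y)\prod_{i=1}^nM_{ii}^{a_i-\lambda_i}\;d\mathsf P=\int F\,\Theta\,\Psi_\lambda\,\frac{dy}y \tag{3.1}$$
whenever the left-hand side converges absolutely.

Let $J=\mathrm{diag}((-1)^i)$ and $M^\vee=JM^{-1}J$. Let $M^\circ$ be the reflection of $M$ in the antidiagonal. These are commuting involutions, and each reverses the order of products. So $\sigma(M)=(M^\vee)^\circ$ is an involutive automorphism. Writing $\overleftarrow h$ for the reversed vector, we have
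$$A(g)^\circ=A(\overleftarrow g),\qquad C(h)^\vee=A(h),\qquad \sigma(C(h))=A(\overleftarrow h).$$
Put $a^\dagger=-\overleftarrow a$. Then $\sigma$ turns a $C$-factor with parameter $c$ into an $A$-factor with parameter $c$ relative to the row parameters $a^\dagger$.

**Lemma 3.2.** *Let $\mathsf P$ be $a$-Gibbs with boundary function $\Theta$.*

1. *Reweighting $\mathsf P$ by a bounded nonnegative function of the shape gives an $a$-Gibbs measure. Passing to the top-left $k\times k$ block gives an $(a_1,\dots,a_k)$-Gibbs measure.*
2. *Left multiplication by an independent $A$-factor with parameter $b$ gives an $a$-Gibbs measure with boundary function $Q_b\Theta/\prod_i\Gamma(a_i+b)$.*
3. *The image of $\mathsf P$ under $\sigma$ is $a^\dagger$-Gibbs with boundary function $\Theta^*$.*
4. *Left multiplication by an independent $C$-factor with parameter $c$ gives an $a$-Gibbs measure with boundary function $(Q_c\Theta^*)^*/\prod_i\Gamma(c-a_i)$.*

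*Proof.* (1) The first claim is immediate. For the second, $W_a(z)$ is the product of the corresponding function of $z_1,\dots,z_{n-1}$ and a function of $(z_{n-1},z_n)$. Integrate out $z_n$ and repeat.

(2) Choose any admissible $b_1,\dots,b_n$ in (W1), and let $b_{n+1}=b$. Since $\Theta_0>0$, the measure $\mathsf P$ is the law of $A_n\cdots A_1$ reweighted by the function $\Theta/\Theta_0$ of its shape. Apply the same reweighting to the joint density in (W1), and integrate over $y$.

(3) Apply Jacobi's complementary minor identity to the top-left $k\times k$ block of $M$. It gives
$$\tau_{k,l}(M^\vee)=\tau_{k,k-l}(M)/\tau_{k,k}(M).$$
Hence $M^\vee$ has pattern $z^*$. The map $z\mapsto z^*$ preserves $dz/z$, so the image of $\mathsf P$ under $\vee$ is $(-a)$-Gibbs with boundary function $\Theta^*$.

It remains to show that, for every $a$, the map $M\mapsto M^\circ$ sends $a$-Gibbs measures to $\overleftarrow a$-Gibbs measures with the same boundary function. This map preserves the minors $\tau_{n,l}$, and therefore the shape. Take $b_1=\dots=b_n$ large in (W1). Then
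$$(A_n\cdots A_1)^\circ=A_1^\circ\cdots A_n^\circ$$
is a product of $n$ independent $A$-factors relative to $\overleftarrow a$. So the assertion holds for the boundary function $\Theta_0$. Reweighting by a function of the shape gives it for any boundary function.

(4) Write $C(h)M=\sigma\big(A(\overleftarrow h)\,\sigma(M)\big)$. Apply (3), then (2) with $a^\dagger$ in place of $a$, and then (3) again. ∎

### 3.3. Mixed products

For $\eta\in\mathbb R$, let $\|\Theta\|_\eta$ be the norm of $|y|^{-\eta}\Theta(y)$ in $L^2(dy/y)$.

**Proposition 3.3.** *Let $M$ be a product of independent $A$-factors with parameters $b_j$ and $C$-factors with parameters $c_k$. Assume that the $n$ rightmost factors are $C$-factors. Then the law of $M$ is $a$-Gibbs. For $-\min b<\eta<\min c$, its boundary function satisfies $\|\Theta\|_\eta<\infty$. For $\lambda\in(\eta+\mathrm i\mathbb R)^n$,*
$$\widehat\Theta(\lambda)=\mathbb E\prod_{i=1}^nM_{ii}^{a_i-\lambda_i}=\prod_{i=1}^n\Big(\prod_j\frac{\Gamma(b_j+\lambda_i)}{\Gamma(b_j+a_i)}\prod_k\frac{\Gamma(c_k-\lambda_i)}{\Gamma(c_k-a_i)}\Big), \tag{3.2}$$
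*with absolute convergence.*

*Proof.* Let $c'\in\mathbb R^n$ list the parameters of the $n$ rightmost factors. The image under $\sigma$ of their product is described by (W1), with $a^\dagger$ in place of $a$. By Lemma 3.2(3), this product is $a$-Gibbs with boundary function proportional to $e^{-y_1}\Psi_{-c'}(y)$. The squared norm of this function is $\int e^{-2y_1}\Psi_{\eta-c'}^2\,dy/y$, which is finite by (W2).

The remaining factors preserve the Gibbs property by Lemma 3.2(2) and (4). To control the norm, observe that
$$|y'|^{-\eta}\,Q_b(y',y)\,|y|^{\eta}\le\prod_{i=1}^n(y_i/y_i')^{b+\eta}e^{-y_i/y_i'} .$$
The right-hand side is a convolution kernel on $\mathbb R_+^n$ of total mass $\Gamma(b+\eta)^n$. By Young's inequality,
$$\|Q_b\Theta\|_\eta\le\Gamma(b+\eta)^n\|\Theta\|_\eta .$$
Since $\|\Theta^*\|_\eta=\|\Theta\|_{-\eta}$, we also get $\|(Q_c\Theta^*)^*\|_\eta\le\Gamma(c-\eta)^n\|\Theta\|_\eta$. So the norm stays finite.

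Finally, $M_{ii}$ is the product of the variables $h_i$ divided by the product of the variables $g_i$. All of these are independent gamma variables, so (3.2) follows from (3.1). ∎

By Theorem 2.6 and Proposition 2.4, for $m\ge2$ the variable $Z(n,m)$ therefore has the law of $y_1$ under the Whittaker measure $\Psi_a\Theta\,dy/y$, where $\widehat\Theta(\lambda)=\prod_l\Phi(\lambda_l)/\Phi(a_l)$.

## 4. Laplace transforms

We now combine the two previous sections with the Plancherel theorem.

### 4.1. Multiple integral formulas

**Lemma 4.1.** *Let $\Theta\ge0$ satisfy $\|\Theta\|_\eta<\infty$ and $\widehat\Theta(\eta)<\infty$. If $u>0$ and $\operatorname{Re}\mu_i<\eta$ for all $i$, then*
$$\int e^{-uy_1}\Psi_\mu\,\Theta\,\frac{dy}y=\int_{(\eta+\mathrm i\mathbb R)^n}s_n(\lambda)\,\widehat\Theta(\lambda)\prod_{i,l}\Gamma(\lambda_l-\mu_i)\prod_lu^{\mu_l-\lambda_l}\,d\lambda .$$

*Proof.* Apply (W3) to $f_1=e^{-uy_1}\Psi_{\mu-\eta}$ and $f_2=|y|^{-\eta}\Theta$. The hypotheses on $f_1$ follow from (W2) with the real parameters $\operatorname{Re}\mu-\eta$. Identity (W2) also evaluates $\widehat f_1(-\nu)$, and $\widehat f_2(\nu)=\widehat\Theta(\eta+\nu)$. Set $\lambda=\eta+\nu$. ∎

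Take distinct points $(n_r,m_r)\in\mathbb Z_{\ge1}^2$, $1\le r\le p$, and put $t_r=n_r+m_r-2$. Assume that
$$n_1\ge\dots\ge n_p,\qquad t_1\le\dots\le t_p . \tag{4.1}$$
Then $m_1<\dots<m_p$. With $m_0=t_0=0$, define
$$\Phi_r(z)=\prod_{m_{r-1}<j\le m_r}\Gamma(b_j+z)\prod_{t_{r-1}<k\le t_r}\Gamma(c_k-z).$$

**Theorem 4.2.** *Assume (4.1). Let $u_1,\dots,u_p>0$ and $\max a<\eta_p<\dots<\eta_1<\min c$. Then*
$$\mathbb E\,e^{-\sum_ru_rZ(n_r,m_r)}=\int\prod_{r=1}^p\Big[s_{n_r}(\lambda^r)\prod_{i,l=1}^{n_r}\Gamma(\lambda^r_l-\mu^r_i)\prod_{l=1}^{n_r}u_r^{\mu_l^r-\lambda_l^r}\frac{\Phi_r(\lambda_l^r)}{\Phi_r(a_l)}\Big]\,d\lambda^1\cdots d\lambda^p . \tag{4.2}$$
*Here $\lambda^r$ runs over $(\eta_r+\mathrm i\mathbb R)^{n_r}$, and*
$$\mu^r=(\lambda^{r+1}_1,\dots,\lambda^{r+1}_{n_{r+1}},a_{n_{r+1}+1},\dots,a_{n_r})\quad(r<p),\qquad \mu^p=(a_1,\dots,a_{n_p}).$$
*The integral converges absolutely.*

*Proof.* Absolute convergence is Lemma A.1. Build the field with $n=n_1$ and $m=m_p$, and let $M_r=M^{m_r,t_r}$. By Theorem 2.6 we may replace $Z(n_r,m_r)$ by $Z_r=(M_r)_{n_r1}$.

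Apply Proposition 2.4 to a path that visits the points $(m_r,t_r)$ in order, moving first up and then right between consecutive visits. This gives
$$M_r=X_rX_{r-1}\cdots X_1$$
with independent $X_r$. Each $X_r$ is a product of independent factors whose parameters are those appearing in $\Phi_r$, with the $C$-factors on the right.

**Case 1: $m_1\ge2$.** Then $t_1\ge n_1$, so the $n_1$ rightmost factors of $X_1$ are $C$-factors. Let $\mathsf P_r$ be the distribution of the top-left $n_r\times n_r$ block of $M_r$ under the finite measure $e^{-\sum_{q<r}u_qZ_q}\,\mathbb P$.

The measure $\mathsf P_1$ is Gibbs by Proposition 3.3. To pass from $\mathsf P_r$ to $\mathsf P_{r+1}$, we reweight by $e^{-u_ry_1}$, take the top-left block of size $n_{r+1}$, and multiply on the left by the same block of $X_{r+1}$. The latter is a product of independent factors of size $n_{r+1}$. By Lemma 3.2, every $\mathsf P_r$ is Gibbs. Let $\Theta_r$ be its boundary function.

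The measure $\mathsf P_r$ is dominated by the unweighted law of the same block, and Proposition 3.3 applies to that law. Hence $\Theta_r$ satisfies the hypotheses of Lemma 4.1 with $\eta=\eta_r$.

For $\mu\in\mathbb C^{n_r}$ with all $\operatorname{Re}\mu_i<\eta_r$, put
$$\mathcal E_r(\mu)=\mathbb E\Big[e^{-\sum_{q\le r}u_qZ_q}\prod_{i\le n_r}(M_r)_{ii}^{a_i-\mu_i}\Big].$$
The expectation converges absolutely by the Cauchy–Schwarz inequality and (W2). By (3.1) and Lemma 4.1,
$$\mathcal E_r(\mu)=\int_{(\eta_r+\mathrm i\mathbb R)^{n_r}}s_{n_r}(\lambda)\,\widehat\Theta_r(\lambda)\prod_{i,l}\Gamma(\lambda_l-\mu_i)\prod_lu_r^{\mu_l-\lambda_l}\,d\lambda .$$
Next, $(M_r)_{ii}=(X_r)_{ii}(M_{r-1})_{ii}$, and $X_r$ is independent of $X_1,\dots,X_{r-1}$. Using (3.1) again, we obtain
$$\widehat\Theta_r(\lambda)=\prod_{l\le n_r}\frac{\Phi_r(\lambda_l)}{\Phi_r(a_l)}\cdot\mathcal E_{r-1}(\lambda_1,\dots,\lambda_{n_r},a_{n_r+1},\dots,a_{n_{r-1}}),$$
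where $\mathcal E_0=1$. The arguments of $\mathcal E_{r-1}$ have real parts less than $\eta_{r-1}$. Iterating these two identities, starting from $\mathcal E_p(a_1,\dots,a_{n_p})$, gives (4.2).

**Case 2: $m_1=1$.** Now $t_1=n_1-1$. Multiply $X_1$ on the right by one more independent $C$-factor $C(h)$ with a large parameter $c$, and replace every $u_r$ by $u_r/c$. The argument of Case 1 applies to the modified matrices. It yields (4.2) with the extra factor
$$\prod_{l=1}^{n_1}c^{\lambda^1_l-a_l}\,\frac{\Gamma(c-\lambda_l^1)}{\Gamma(c-a_l)}$$
in the integrand. As $c\to\infty$, this factor tends to $1$. It is uniformly bounded because $|\Gamma(c-\lambda^1_l)|\le\Gamma(c-\eta_1)$. Also $C(h)/c\to I$ in probability. Dominated convergence on both sides gives (4.2). ∎

**Corollary 4.3.** *Formula (1.3) holds for all $n,m\ge1$ and $\operatorname{Re}u>0$. In particular, the law of $Z(n,m)$ is symmetric in each of the three families $(a_i)_{i\le n}$, $(b_j)_{j\le m}$, $(c_k)_{k\le n+m-2}$.*

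*Proof.* For $u>0$ this is Theorem 4.2 with $p=1$. By Lemma A.1, both sides are analytic in $|\arg u|<\pi/2$. The symmetry is visible in (1.3). ∎

**Example 4.4.** Take $n=2$, $m=1$ in the homogeneous model, so that $Z=1/(GB_{21})$. Substitute $\lambda_{1,2}=w/2\pm x$ in (1.3). The integral over $x$ is the de Branges–Wilson integral with parameters $\frac w2,\frac w2,\gamma+\frac w2,\beta-\frac w2$. Evaluating it leaves
$$\int_{2\eta+\mathrm i\mathbb R}u^{-w}\,\Gamma(w)\,\frac{\Gamma(\gamma+w)^2\,\Gamma(\gamma+\beta)}{\Gamma(\gamma)^2\,\Gamma(\gamma+\beta+w)}\,\frac{dw}{2\pi\mathrm i}.$$
The fraction equals $\mathbb E Z^{-w}$, so this agrees with Mellin inversion.

### 4.2. Fredholm determinant

Set
$$H(z)=\frac{u^{-z}\,\Phi(z)}{\prod_{i=1}^n\Gamma(a_i-z)},\qquad \mathsf s(x)=\frac{\sin\pi x}\pi .$$

**Theorem 4.5.** *Let $\operatorname{Re}u>0$ and $\max a-\min a<1$. Choose $\delta$ with $\max(\max a-1,\,-\min b)<\delta<\min a$. Let $\mathcal C$ be a positively oriented circle in the strip $\delta<\operatorname{Re}v<\delta+1$ that encloses all $a_i$. Then*
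$$\mathbb E\,e^{-uZ(n,m)}=\det(I+\mathsf K)_{L^2(\mathcal C,\,dv/2\pi\mathrm i)},\qquad \mathsf K(v,v')=\int_{\delta+\mathrm i\mathbb R}\frac{H(w)}{H(v)}\,\frac1{\mathsf s(w-v)\,(w-v')}\,\frac{dw}{2\pi\mathrm i}.$$

*Proof.* Both sides are continuous in $a$, so we may assume that the $a_i$ are distinct. Then $H$ has a simple zero at $a_i$, and
$$\varrho_i:=\frac1{H'(a_i)}=-\frac{u^{a_i}}{\Phi(a_i)}\prod_{l\ne i}\Gamma(a_l-a_i).$$
The rational and trigonometric Cauchy determinants, together with $x\,\mathsf s(x)=-1/(\Gamma(x)\Gamma(-x))$, give
$$\det\Big[\frac1{\lambda_l-a_i}\Big]\det\Big[\frac1{\mathsf s(\lambda_l-a_i)}\Big]=(-1)^n\,\frac{\prod_{i,l}\Gamma(\lambda_l-a_i)\Gamma(a_i-\lambda_l)}{\prod_{i\ne l}\Gamma(\lambda_i-\lambda_l)\Gamma(a_i-a_l)} .$$
So the integrand of (1.3) is the product of these two determinants, multiplied by $\prod_l\varrho_lH(\lambda_l)$ and divided by $(2\pi\mathrm i)^nn!$. Andréief's identity yields
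$$\mathbb E\,e^{-uZ(n,m)}=\det\big[\varrho_i\,\mathsf N_\eta(a_i,a_{i'})\big]_{i,i'=1}^n,\qquad \mathsf N_\eta(v,v')=\int_{\eta+\mathrm i\mathbb R}\frac{H(w)}{\mathsf s(w-v)(w-v')}\,\frac{dw}{2\pi\mathrm i}.$$
Up to polynomial factors, the last integrand decays like $e^{-(\pi m-|\arg u|)|\operatorname{Im}w|}$, uniformly in vertical strips.

Move the contour from $\eta$ to $\delta$. The zeros of $H$ at $a_i+\mathbb Z_{\ge0}$ cancel the poles of $1/\mathsf s(w-a_i)$ in between. If $i'\ne i$, the zero at $a_{i'}$ also cancels the pole of $1/(w-a_{i'})$. If $i'=i$, a simple pole remains at $w=a_i$, with residue $H'(a_i)$. Hence
$$\mathbb E\,e^{-uZ(n,m)}=\det\big[\mathbf 1_{i=i'}+\varrho_i\,\mathsf N_\delta(a_i,a_{i'})\big]_{i,i'=1}^n .$$

Finally, $\mathsf K(v,v')=\mathsf N_\delta(v,v')/H(v)$. Inside $\mathcal C$, the function $\mathsf N_\delta$ is holomorphic in both variables. The function $1/H$ has there only the simple poles $a_i$, with residues $\varrho_i$. Evaluate the Fredholm series by residues. Its $k$-th term is the sum of the principal $k\times k$ minors of $[\varrho_i\mathsf N_\delta(a_i,a_{i'})]$, and these terms add up to the determinant above. ∎

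**Remark 4.6.** In the homogeneous case, the substitution $v=(s-\gamma)/2-\mathrm ik$, $w=v-s$ turns the power $u^s$ and the gamma factors in [TLD, (3)] into $H(w)/H(v)$. That formula is written with $v$ on a vertical line, along which $1/H$ grows exponentially when $m\ge2$. Theorem 4.5 is the form with the $v$-contour closed around the pole, as in [BCR]. We make no claim about the form with open contours.

## 5. Zero temperature

Here we scale all parameters to zero and obtain a last passage model.

For $(i,j)\ne(1,1)$ let $\omega_{ij}=E_{ij}-E'_{ij}$, where $E_{ij}\sim\mathrm{Exp}(a_i+b_j)$ and $E'_{ij}\sim\mathrm{Exp}(c_{i+j-2}-a_i)$. Let $L(1,1)\sim\mathrm{Exp}(a_1+b_1)$. All these variables are independent. Define
$$L(i,j)=\max\big\{L(i,j-1)+\omega_{ij},\ L(i-1,j)+\max(\omega_{ij},0)\big\},$$
with $L=-\infty$ on the axes. In the homogeneous case, $-L$ is the optimal energy of the zero temperature model of [TLD]. Put
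$$\phi(z)=\prod_{j=1}^m\frac1{b_j+z}\prod_{k=1}^{n+m-2}\frac1{c_k-z},\qquad H_0(z)=e^{\xi z}\phi(z)\prod_{i=1}^n(a_i-z).$$

**Theorem 5.1.** *For $\xi\in\mathbb R$ and $\max a<\eta<\min c$,*
$$\mathbb P(L(n,m)\le\xi)=\frac1{(2\pi\mathrm i)^nn!}\int_{(\eta+\mathrm i\mathbb R)^n}\frac{\prod_{i\ne l}(\lambda_i-\lambda_l)}{\prod_{i,l}(\lambda_l-a_i)}\prod_{l=1}^ne^{\xi(\lambda_l-a_l)}\frac{\phi(\lambda_l)}{\phi(a_l)}\,d\lambda . \tag{5.1}$$
*Let $-\min b<\delta<\min a$, and let $\mathcal C$ be a positively oriented circle around all $a_i$ in the half-plane $\operatorname{Re}v>\delta$. Then this probability also equals $\det(I+\mathsf K_0)_{L^2(\mathcal C,\,dv/2\pi\mathrm i)}$, where*
$$\mathsf K_0(v,v')=\int_{\delta+\mathrm i\mathbb R}\frac{H_0(w)}{H_0(v)}\,\frac1{(w-v)(w-v')}\,\frac{dw}{2\pi\mathrm i}.$$

In the homogeneous case, (5.1) is [TLD, (8)]. The determinant is the closed contour form of [TLD, (7)].

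*Proof.* Let $Z_\varepsilon$ be the partition function with all parameters multiplied by $\varepsilon$. If $g\sim\mathrm{Gamma}(\varepsilon\alpha)$, then $-\varepsilon\log g$ converges in law to $\mathrm{Exp}(\alpha)$ as $\varepsilon\to0$. Writing $B_{ij}=g/(g+h)$, we see that
$$\big(\varepsilon\log(B_{ij}^{-1}-1),\ \varepsilon\log B_{ij}^{-1}\big)\ \Longrightarrow\ \big(\omega_{ij},\ \max(\omega_{ij},0)\big).$$
Since $Z_\varepsilon$ is a finite sum over paths, $\varepsilon\log Z_\varepsilon(n,m)$ converges in law to $L(n,m)$. The limit has no atoms, because it is $L(1,1)$ plus an independent variable. So for $u=e^{-\xi/\varepsilon}$, the left-hand side of (1.3) tends to $\mathbb P(L(n,m)\le\xi)$.

On the right-hand side, replace $\lambda$ by $\varepsilon\lambda$ and use $\varepsilon\Gamma(\varepsilon z)\to1/z$. The powers of $\varepsilon$ cancel, and Lemma A.2 justifies dominated convergence. This proves (5.1).

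For the determinant, repeat the proof of Theorem 4.5 with $\Gamma(x)$, $\mathsf s(x)$, $H$ replaced by $1/x$, $x$, $H_0$. The integrands of the matrix entries now decay like $|w|^{-2m}$. ∎

The next statement is an analogue of Johansson's identity between exponential last passage percolation and Wishart matrices [Joh].

**Corollary 5.2.** *Let $m\ge2$ and $a_i=0$ for all $i$. Let $U$ and $V$ be matrices of sizes $n\times m$ and $n\times(n+m-2)$. Assume that their entries are independent standard complex Gaussians, scaled so that $\mathbb E|U_{ij}|^2=1/b_j$ and $\mathbb E|V_{ik}|^2=1/c_k$. Then $L(n,m)$ has the law of the largest eigenvalue of $UU^*-VV^*$.*

*Proof.* The matrix $UU^*-VV^*$ is unitarily invariant. Its diagonal entries are independent with density
$$f(x)=\int_{\eta+\mathrm i\mathbb R}e^{x\lambda}\,\frac{\phi(\lambda)}{\phi(0)}\,\frac{d\lambda}{2\pi\mathrm i}.$$
We may differentiate $n-1$ times under the integral, since $\phi(\lambda)=O(|\lambda|^{-n-2})$.

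Let $\Delta(x)=\prod_{i<l}(x_l-x_i)$. The derivative principle [CDKW] states that the unordered eigenvalues of such a matrix have density
$$\frac{1}{1!\,2!\cdots n!}\,\Delta(x)\,\Delta(-\partial_x)\prod_lf(x_l).$$
Integrate this over $(-\infty,\xi]^n$, using
$$\int_{(-\infty,\xi]^n}\Delta(x)\,e^{\sum_l\lambda_lx_l}\,dx=1!\cdots(n-1)!\ \Delta(\lambda)\prod_le^{\xi\lambda_l}\lambda_l^{-n}.$$
The result is the right-hand side of (5.1). ∎

## 6. Further directions

### 6.1. Other down-right paths

Condition (4.1) covers the directions between a row and an antidiagonal. It does not cover several points in one column. Moving down a column removes a $C$-factor, and our argument only shows that the Gibbs property survives when factors are added. It would be interesting to know whether a version of the spin Whittaker functions in the variables $b_j$ describes the remaining directions.

### 6.2. A $q$-deformation

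The spin Whittaker branching weight is a limit of the spin $q$-Whittaker one [MP]. One may ask whether the field of Section 2 has a $q$-deformation in which the plane $k=i+j-2$ carries an interacting particle system.

## Appendix A. Estimates on gamma functions

By Stirling's formula, for $\kappa$ in a compact subset of $\mathbb R_+$ and $x\in\mathbb R$,
$$|\Gamma(\kappa+\mathrm ix)|\le C(1+|x|)^Ce^{-\pi|x|/2}.$$
We also use the identity $1/(\Gamma(\mathrm ix)\Gamma(-\mathrm ix))=x\sinh(\pi x)/\pi$.

**Lemma A.1.** *For positive $u_r$, the integrand of (4.2) is bounded by a polynomial in the $|\operatorname{Im}\lambda^r_l|$ times $\exp(-\frac\pi2\sum_{r,l}|\operatorname{Im}\lambda_l^r|)$.*

*Proof.* For a real vector $x$ put $V(x)=\sum_{i<l}|x_i-x_l|$ and $F_x(\theta)=\#\{i:x_i\le\theta\}$. If $x$ and $x'$ have the same length, then
$$\sum_{i,l}|x_i-x'_l|-V(x)-V(x')=\int_{\mathbb R}(F_x-F_{x'})^2\,d\theta\ge0 .$$
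Let $x^r=\operatorname{Im}\lambda^r$, with $x^{p+1}$ empty. The vector $\operatorname{Im}\mu^r$ is $x^{r+1}$ padded with zeros, so $V(\operatorname{Im}\mu^r)\ge V(x^{r+1})$. Let $\kappa_r$ be the number of gamma factors in $\Phi_r$. Up to a polynomial, the modulus of the integrand is at most the exponential of
$$\pi\sum_rV(x^r)-\frac\pi2\sum_r\big(V(x^r)+V(x^{r+1})\big)-\frac\pi2\sum_r\kappa_r\|x^r\|_1=\frac\pi2V(x^1)-\frac\pi2\sum_r\kappa_r\|x^r\|_1 .$$
To conclude, note that $V(x^1)\le(n_1-1)\|x^1\|_1$, that $\kappa_1=n_1+2m_1-2\ge n_1$, and that $\kappa_r\ge1$ for every $r$. ∎

**Lemma A.2.** *In the proof of Theorem 5.1, the rescaled integrand is bounded by $C\prod_l(1+|\operatorname{Im}\lambda_l|)^{-2m}$, uniformly in $0<\varepsilon\le1$.*

*Proof.* For $z=\kappa+\mathrm ix$ with fixed $\kappa>0$, we have
$$|\varepsilon\Gamma(\varepsilon z)|=\frac{|\Gamma(1+\varepsilon z)|}{|z|}\le\frac{C(1+\varepsilon|x|)^Ce^{-\pi\varepsilon|x|/2}}{1+|x|},\qquad \frac1{\varepsilon^2|\Gamma(\mathrm i\varepsilon x)|^2}\le x^2e^{\pi\varepsilon|x|}.$$
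Let $x_l=\operatorname{Im}\lambda_l$. The rescaled density $s_n$ is bounded by $C\prod_l(1+|x_l|)^{2(n-1)}e^{\pi\varepsilon(n-1)|x_l|}$. Each $\lambda_l$ occurs in $2(n+m-1)$ further gamma factors, and the powers of $u$ have constant modulus. So the variable $\lambda_l$ contributes at most
$$C(1+|x_l|)^{-2m}(1+\varepsilon|x_l|)^{C}e^{-\pi m\varepsilon|x_l|}.$$
The product of the last two factors is bounded. ∎

## References

- [BC] G. Barraquand, I. Corwin, *Random-walk in beta-distributed random environment*, Probab. Theory Related Fields 167 (2017).
- [BCR] A. Borodin, I. Corwin, D. Remenik, *Log-gamma polymer free energy fluctuations via a Fredholm determinant identity*, Comm. Math. Phys. 324 (2013).
- [BP] A. Bufetov, L. Petrov, *Yang–Baxter field for spin Hall–Littlewood symmetric functions*, Forum Math. Sigma 7 (2019).
- [CDKW] M. Christandl, B. Doran, S. Kousidis, M. Walter, *Eigenvalue distributions of reduced density matrices*, Comm. Math. Phys. 332 (2014).
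- [Chh] R. Chhaibi, *Beta-gamma algebra identities and Lie-theoretic exponential functionals of Brownian motion*, Electron. J. Probab. 20 (2015).
- [CN] H. Chaumont, C. Noack, *Fluctuation exponents for stationary exactly solvable lattice polymer models via a Mellin transform framework*, ALEA 15 (2018).
- [COSZ] I. Corwin, N. O'Connell, T. Seppäläinen, N. Zygouras, *Tropical combinatorics and Whittaker functions*, Duke Math. J. 163 (2014).
- [CSS] I. Corwin, T. Seppäläinen, H. Shen, *The strict-weak lattice polymer*, J. Stat. Phys. 160 (2015).
- [DVP] M. Duits, R. Van Peski, *The Gamma-disordered Aztec diamond*, arXiv:2512.03033.
- [Joh] K. Johansson, *Shape fluctuations and random matrices*, Comm. Math. Phys. 209 (2000).
- [Kor] S. Korotkikh, *Hidden diagonal integrability of q-Hahn vertex model and Beta polymer model*, Probab. Theory Related Fields 184 (2022).
- [MP] M. Mucciconi, L. Petrov, *Spin q-Whittaker polynomials and deformed quantum Toda*, arXiv:2003.14260.
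- [NY] M. Noumi, Y. Yamada, *Tropical Robinson–Schensted–Knuth correspondence and birational Weyl group actions*, Adv. Stud. Pure Math. 40 (2004).
- [NZ] V.-L. Nguyen, N. Zygouras, *Variants of geometric RSK, geometric PNG and the multipoint distribution of the log-gamma polymer*, arXiv:1509.03515.
- [OO] N. O'Connell, J. Ortmann, *Tracy–Widom asymptotics for a random polymer model with gamma-distributed weights*, Electron. J. Probab. 20 (2015).
- [OSZ] N. O'Connell, T. Seppäläinen, N. Zygouras, *Geometric RSK correspondence, Whittaker functions and symmetrized random polymers*, Invent. Math. 197 (2014), arXiv:1210.5126.
- [Sep] T. Seppäläinen, *Scaling for a one-dimensional directed polymer with boundary conditions*, Ann. Probab. 40 (2012).
- [Sta] E. Stade, *Archimedean L-factors on GL(n)×GL(n) and generalized Barnes integrals*, Israel J. Math. 127 (2002).
- [Thi16] T. Thiery, *Stationary measures for two dual families of finite and zero temperature models of directed polymers on the square lattice*, arXiv:1604.07995.
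- [Thi17] T. Thiery, *Analytical methods and field theory for disordered systems*, arXiv:1705.07457.
- [TLD] T. Thiery, P. Le Doussal, *On integrable directed polymer models on the square lattice*, J. Phys. A 48 (2015), arXiv:1506.05006.
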